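\documentclass[12pt]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\tie}{{}^\frown}
\newcommand{\ow}{\mathrm{wait}}
\newcommand{\os}{\mathrm{stop}}

\title[Minimal covers in the $s$-degrees and the $be$-degrees]
{Minimal covers in the singleton and bounded enumeration degrees of the $\Sigma^0_2$ sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kent, Ng and Sorbi found an empty interval of singleton degrees with co-$2$-c.e.\ endpoints. We build a $\Pi^0_1$ set $D$ and a $\Sigma^0_2$ set $E$ such that $E$ is a minimal cover of $D$ both in the singleton degrees and in the bounded enumeration degrees. We also build such a pair of $\omega$-c.e.\ sets. Thus neither the $\Sigma^0_2$ nor the $\Delta^0_2$ bounded enumeration degrees are dense, which answers a question of Cooper. In the singleton degrees the first result is optimal: no $\Pi^0_1$ degree has a $\Delta^0_2$ minimal cover, and no $\Pi^0_1$ degree is a minimal cover. This answers a question of Kent, Ng and Sorbi in the negative. Finally, every empty interval of singleton degrees lies inside one enumeration degree.
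\end{abstract}

\maketitle

\section{Introduction}

Enumeration reducibility compares sets of natural numbers by the positive information that they carry. An \emph{$e$-operator} is a c.e.\ set $\Phi$ of \emph{axioms} $\ang{x,F}$, with $F$ finite. It acts on sets by
\[
\Phi(B)=\set{x:(\exists F\subseteq B)[\ang{x,F}\in\Phi]},
\]
and $A\le_e B$ means that $A=\Phi(B)$ for some such $\Phi$.

We study two reducibilities that limit the size of the axioms. Call $\Phi$ \emph{$n$-bounded} if $|F|\le n$ for all $\ang{x,F}\in\Phi$, and call the $1$-bounded operators \emph{$s$-operators}. Then $A\le_s B$ (\emph{singleton reducibility}) if $A=\Phi(B)$ for an $s$-operator $\Phi$, and $A\le_{be}B$ (\emph{bounded enumeration reducibility}) if $A=\Phi(B)$ for an operator that is $n$-bounded for some $n$. See \cite{Cooper87,MS,OS} for the resulting degree structures. Singleton reducibility is the dual of $Q$-reducibility: for $B\ne\omega$, we have $A\le_Q B$ exactly when $\ol A\le_s\ol B$. For any of these reducibilities $\le_r$, a set $E$ is a \emph{minimal cover} of $D$ in the $r$-degrees if $D<_rE$ and no set lies strictly between them.

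Kent, Ng and Sorbi \cite{KNS} proved that some co-$2$-c.e.\ set has a co-$2$-c.e.\ minimal cover in the $s$-degrees. They left two problems open: their own question whether one of the two sets can be $\Pi^0_1$, and Cooper's question whether the $\Sigma^0_2$ $be$-degrees are dense. We settle both. Section~\ref{sec:cover} constructs empty intervals for $\le_s$ and $\le_{be}$ at once, one of them with a $\Pi^0_1$ lower endpoint. Section~\ref{sec:dense} determines how far a $\Pi^0_1$ endpoint is possible in the $s$-degrees. Section~\ref{sec:same} shows that another feature of the example in \cite{KNS}, that its endpoints can be made $e$-equivalent, holds for every empty interval of $s$-degrees.

We fix an effective list $\set{\Phi_i}_{i\in\omega}$ of the $s$-operators. We also fix an effective list $\set{(\Psi_e,n_e)}_{e\in\omega}$ of the pairs $(\Psi,n)$ such that $n\ge1$ and $\Psi$ is $n$-bounded. The finite part $\Psi_{e,s}$ enumerated by stage $s$ mentions only numbers below $s$. A set is \emph{$\omega$-c.e.}\ if it has a computable approximation with a computable bound on the number of changes at each argument.

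\section{A minimal cover in the $s$-degrees and the $be$-degrees}\label{sec:cover}

Gutteridge \cite{Gutteridge} showed that the least $e$-degree has no minimal cover, and his argument also applies to the $s$-degrees. Cooper \cite{Cooper84} showed that the $\Sigma^0_2$ $e$-degrees are dense, whereas Calhoun and Slaman \cite{CS} showed that the $\Pi^0_2$ $e$-degrees are not. Cooper \cite[\S5(e)]{Cooper87} asked whether his density theorem holds for $\le_s$ and for $\le_{be}$. The theorem of \cite{KNS} refutes it for $\le_s$. The proof there depends on each axiom consulting a single number, and so does not cover $\le_{be}$.

\subsection{The theorem}

\begin{theorem}\label{thm:main}
There is a set $E$ such that, writing $A$ and $D$ for the sets of even and of odd elements of $E$:
\begin{enumerate}
\item $A\nleq_{be}D$;
\item if $Z=\Psi(E)$, where $n\geq 1$ and $\Psi$ is $n$-bounded, then either $A\le_sZ$, or $Z=\Gamma(D)$ for some $n^2$-bounded operator $\Gamma$.
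\end{enumerate}
Moreover, either one of the following can be arranged:
\begin{enumerate}
\item[(a)] $D$ is $\Pi^0_1$ and $E$ is $\Sigma^0_2$;
\item[(b)] $D$ and $E$ are $\omega$-c.e.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
In both cases $E$ is a minimal cover of $D$ in the $s$-degrees and in the $be$-degrees. In particular, the $\Sigma^0_2$ $be$-degrees and the $\Delta^0_2$ $be$-degrees are not dense.
\end{corollary}

\begin{proof}
Let $r\in\set{s,be}$. Since $E\equiv_sA\oplus D$, (1) gives $D<_rE$. If $D\le_rZ\le_rE$, apply (2), with $n=1$ when $r=s$. Either $E\le_rZ$ or $Z\le_rD$.
\end{proof}

We prove case (a) first, and derive case (b) in Section~\ref{ssec:b}. With $Z_e=\Psi_e(E)$, the requirements are
\begin{align*}
R_k&: A\ne\Psi_k(D),\\
S_e&: Z_e=\Gamma(D)\text{ for some $n_e^2$-bounded }\Gamma,\quad\text{or}\quad A\le_sZ_e.
\end{align*}

\subsection{The strategies}

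The outline comes from \cite{KNS}, which builds on the construction of Ahmad pairs \cite{AL}. An $S$-strategy builds an operator $\Gamma$ by means of markers. An $R$-strategy that is obstructed infinitely often by these markers builds a reduction $\Delta$ of $A$ to $Z_e$ instead, and supplies witnesses to the strategies below it.

We call the even numbers \emph{balls}. To copy an axiom for $z\in Z_e$ into $\Gamma$, we replace each ball $x$ in it by a \emph{block} of $n_e$ new odd numbers. If $x$ leaves $A$, then the block should lose an element, unless $z$ is in $Z_e$ for another reason.

The $R_k$-strategy waits for a ball $x$ to appear in $\Psi_k(D)$, by an axiom $\ang{x,F}$. It would then like to remove $x$ and keep $F$. If $F$ includes a block for $x$ and $z$, the strategy preserves the rest of the original axiom for $z$ and hands $x$ to lower strategies. Suppose one of them removes $x$. If $z$ stays out of $Z_e$, then $z$ reports correctly on $x$, as $\Delta$ requires. If $z$ returns, then the block is harmless, and the $R_k$-strategy takes $x$ back and turns to the next block.

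Three further devices are needed. First, a removed ball is counted as back in $A$ whenever the construction is to the right of the strategy that removed it. This lets us avoid ever returning a number to $D$. Second, the numbers preserved for one ball may involve other balls. If they involve at most $M$ others, then among $M+1$ copies of an outcome there is one with none of these balls below it. Third, $M$ must be bounded in advance, although preserving a block can oblige us to preserve an axiom, which involves further blocks, and so on. This is why a block has $n_e$ elements: it then uses up at least as many numbers as it brings in.

\subsection{The tree of strategies}

We write $\subseteq$ for ``initial segment of'' and $<_L$ for ``to the left of''. Each node $\alpha$ has a \emph{level} $\ell(\alpha)$ and works for $R_{\ell(\alpha)}$. Put $N(\alpha)=\max\set{n_e:e\le\ell(\alpha)}$. An outcome is $\os$, $\ow$, or a triple $(t,e,k)$, whose \emph{index} is $e$. The root and the nodes ending in $\os$ or $\ow$ are \emph{$\Gamma$-nodes}; the others are \emph{$\Delta$-nodes}. A node $\beta$ is \emph{active at} $\alpha$ if $\beta\subseteq\alpha$ and no outcome of index $\le\ell(\beta)$ occurs in $\alpha$ after $\beta$.

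The root has level $0$. The outcomes of $\alpha$ are $\os$, $\ow$, and the triples $(t,e,k)$ such that $t<N(\alpha)$, $k\le2N(\alpha)^2$, and some $\Gamma$-node of level $e$ is active at $\alpha$. The outcome $\os$ is leftmost and $\ow$ is rightmost. Triples with larger $t$ lie further left, and ties are broken in a fixed computable way. We set
\[
\ell(\alpha\tie\os)=\ell(\alpha\tie\ow)=\ell(\alpha)+1,\qquad \ell(\alpha\tie(t,e,k))=e.
\]
By induction, the nodes active at $\alpha$ consist of exactly one node of each level $e\le\ell(\alpha)$. That node is responsible for $S_e$.

\begin{lemma}\label{lem:tree}
Let $g$ be an infinite path and let $e\in\omega$. Some node of level $e$ on $g$ is active at all its extensions on $g$. Some node of level $e$ on $g$ has outcome $\os$ or $\ow$ on $g$.
\end{lemma}

\begin{proof}
Suppose that, from some point on, no outcome of index $<e$ occurs on $g$. Then eventually there is always an active node of level $e$. It can be replaced at most once more, since an outcome of index $e$ requires an active $\Gamma$-node of level $e$ and replaces it by a $\Delta$-node. The first claim follows by induction. Hence the levels on $g$ are unbounded. They increase only by one at a time, and only through $\os$ or $\ow$, which gives the second claim.
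\end{proof}

\subsection{The construction}

\emph{Balls.} At each moment of a stage, one ball is \emph{travelling} down the tree. Every other ball introduced so far has either been \emph{dumped}, which is permanent, or \emph{sits} at a \emph{position} $\alpha\tie\ow$ or $\alpha\tie\os$. We call these wait and stop positions, and call $\alpha$ the \emph{holder} of the ball. A sitting ball is \emph{under} $\sigma$ if its holder extends or equals $\sigma$. It is \emph{senior to} $\sigma$ if its position is $<_L\sigma$ or $\subseteq\sigma$.

Odd numbers may be \emph{killed}, which is also permanent. A number is \emph{available at} $\alpha$ if it is an odd number that has not been killed, or a ball that does not sit at a stop position $\subseteq\alpha$.

\emph{Blocks.} A $\Gamma$-node $\beta$ of level $e$ \emph{translates} an axiom $\ang{z,G}\in\Psi_{e,s}$ as follows. For each ball $x\in G$, it chooses a set $Q$ of $n_e$ odd numbers, larger than $s$ and than all numbers chosen before. It then enumerates $\ang{z,H}$ into $\Gamma_\beta$, where $H$ consists of these sets together with the odd elements of $G$. Note that $|H|\le n_e^2$.

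The set $Q$ is a \emph{block on $x$}, with \emph{owner} $\beta$, \emph{target} $z$ and \emph{base} $G\smallsetminus\set x$. Its elements are \emph{markers on $x$}. It is \emph{live} as long as no element of $H$ has been killed. A \emph{certificate} for $Q$ is a set $J$ such that $\ang{z,J}$ has been enumerated into $\Psi_e$. A set \emph{covers} $Q$ if it includes a certificate for $Q$. A set \emph{touches} a ball if it contains that ball or a marker on it.

\emph{Records.} A ball $x$ may have \emph{records} at some nodes above its position. A record at $\alpha$ consists of a finite set $K_\alpha(x)$, a list $Q_0,\dots,Q_{r-1}$ of blocks on $x$, and a counter $t\le r$. The blocks $Q_t,\dots,Q_{r-1}$ are \emph{pending at} $\alpha$. Let $K_{\le\alpha}(x)$ be the union of the sets $K_\delta(x)$ with $\delta\subseteq\alpha$, and let $K(x)$ be the union of all of them. A marker on $x$ is \emph{free} if it is not in $K(x)$. A block on $x$ is \emph{$\alpha$-recent} if it is live, its owner is active at $\alpha$, and it is disjoint from $K_{\le\alpha}(x)$.

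\emph{Entering a node.} Whenever the travelling ball enters a node $\sigma$, we do the following.
\begin{enumerate}
\item[(E1)] Dump every ball whose position is to the right of $\sigma$.
\item[(E2)] On the balls under $\sigma$, kill all free markers whose owner is active at the parent of $\sigma$ but not at $\sigma$.
\item[(E3)] If $\sigma$ is a stop position at which a ball sits, kill all free markers on that ball.
\end{enumerate}

\emph{Stage $s$.} The ball $2s$ is introduced and enters the root. Suppose that the travelling ball $y$ has just entered $\alpha$ and the stage has not ended. We \emph{act at $\alpha$} according to the first case that applies. Unspecified choices are made by taking the least possibility.

\underline{Case 1}: A ball sits at $\alpha\tie\os$. Then $y$ enters $\alpha\tie\os$.

\underline{Case 2}: Some ball $x$ \emph{can advance at} $\alpha$. This means that:
\begin{itemize}
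\item $x$ sits at a stop position under some $\sigma=\alpha\tie(t,e,k)$, and $\sigma$ is active at the holder of $x$;
\item the block $Q_t$ in the record of $x$ at $\alpha$ has a certificate $J$ whose elements are available at $\alpha$, and which contains neither $x$ nor a free marker on $x$.
\end{itemize}
Choose such an $x$ with $t$ as large as possible. Let $J^*$ be the least superset of $J$ which, for each $\alpha$-recent block $Q\subseteq J^*$ on $x$, includes the least certificate for $Q$ contained in $K(x)$. Add $J^*$ to $K_\alpha(x)$ and increase the counter by one. Erase the records of $x$ at proper extensions of $\alpha$, and dispatch $x$ as described below.

\underline{Case 3}: A ball $x$ sits at $\alpha\tie\ow$, and there is $\ang{x,F}\in\Psi_{\ell(\alpha),s}$ such that $F$ consists of odd numbers available at $\alpha$. Let $C$ be the least superset of $F$ that includes the base of each $\alpha$-recent block $Q\subseteq C$ on $x$. List these blocks as $Q_0,\dots,Q_{r-1}$, in nondecreasing order of the levels of their owners. Give $x$ a record at $\alpha$ with $K_\alpha(x)=C$, this list, and counter $0$. Dispatch $x$.

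\underline{Case 4}: Otherwise. Then $y$ enters $\alpha\tie\ow$. If a ball already sits there, the stage goes on. If not, the stage ends: $y$ sits down there if $y\ge|\alpha|$, and is dumped otherwise.

To \emph{dispatch $x$ from $\alpha$}, dump $y$, kill all free markers on $x$, and make $x$ the travelling ball. Let $t$ be the counter of its record at $\alpha$. If $t=r$, then $x$ enters $\alpha\tie\os$ and sits down there, and the stage ends. If $t<r$, let $e$ be the level of the owner of $Q_t$. Choose $k$ such that $K_\alpha(x)$ touches no ball under $\alpha\tie(t,e,k)$, and let $x$ enter that node.

The stage must end, since it goes on past $\alpha$ only if some ball was under $\alpha$. Let $f_s$ be the last node entered. At the end of the stage, each $\Gamma$-node $\beta\subseteq f_s$ translates every axiom of $\Psi_{\ell(\beta),s}$, whether or not it has translated that axiom before.

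\subsection{Verification}

We say that the construction \emph{passes to the left of} $\sigma$ when a node $<_L\sigma$ is entered.

\begin{lemma}\label{lem:move}
\begin{enumerate}
\item Just after $\sigma$ is entered, every sitting ball is under $\sigma$ or senior to $\sigma$. A ball senior to $\sigma$ is dispatched or dumped only when the construction passes to the left of $\sigma$, and it is never afterwards under $\sigma$.
\item A ball enters each node at most once. The number of times that it is dispatched is bounded by a computable function of the ball.
\item If $x$ has been sitting at $\alpha\tie\ow$ since stage $u$, then every other ball now senior to $\alpha\tie\ow$ has been sitting at its present position since before stage $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
A dispatched ball always enters a node to the left of its former position. This and (E1) give (1) and the first part of (2). The positions of a ball $x$ have length at most $x+1$, and the tree is computably finitely branching. This gives the rest of (2).

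For (3), no node to the left of $\alpha\tie\ow$ has been entered since stage $u$ began, as $x$ would have been dumped or dispatched. A position $\subseteq\alpha$ was already occupied when the travelling ball passed through it at stage $u$, and by (1) its occupant has not changed.
\end{proof}

All free markers on $x$ are killed whenever its records change, and new markers belong to no existing record. Therefore:
\begin{itemize}
\item[$(*)$] A live block on $x$ is either contained in $K_{\le\alpha}(x)$, or it is disjoint from $K_{\le\alpha}(x)$ and was created after the last dispatch, if any, of $x$ from a node $\subseteq\alpha$.
\end{itemize}

\begin{lemma}\label{lem:cover}
The certificates required in Case 2 and the number $k$ required in a dispatch exist. Whenever an undumped ball $x$ has a record at $\alpha$, the following hold, with $N=N(\alpha)$.
\begin{enumerate}
\item We have $r\le N$ and $x\notin K_\alpha(x)$, and $K_\alpha(x)$ touches at most $2N^2$ balls other than $x$.
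\item Every live block on $x$ that is contained in $K_{\le\alpha}(x)$, and whose owner is active at $\alpha$, is pending at $\alpha$ or covered by $K_{\le\alpha}(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction along the construction. It suffices to check (2) when the record is created or changed.

Suppose that Case 3 applies. An $\alpha$-recent block contained in $C$ is put on the list. By $(*)$, it remains to consider a live block $Q$ contained in the old $K(x)$, with owner $\beta$ active at $\alpha$. Let the previous dispatch of $x$ be from $\alpha_0$ to $\sigma_0=\alpha_0\tie(t,e,k)\subseteq\alpha$. Since $x$ is under $\beta$ now, Lemma~\ref{lem:move}(1) shows that it was under $\beta$ when $Q$ was created. This was before $x$ entered $\sigma_0$, which it does only once, so $\beta\subseteq\alpha_0$. Thus $\beta$ is active at both $\alpha_0$ and $\sigma_0$, and so $\ell(\beta)<e$. By the ordering of the list, $Q$ is not pending at $\alpha_0$. Hence it is covered by $K_{\le\alpha_0}(x)$.

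Suppose that Case 2 applies, with $\sigma=\alpha\tie(t,e,k)$ as there. We claim that $K(x)$ covers each $\alpha$-recent block $Q\subseteq K(x)$ on $x$. Consider the first stage at which a marker of $Q$ was put into a record of $x$, necessarily at a node $\supseteq\sigma$. This marker was free when $\sigma$ was entered at that stage, and it survived (E2). So the owner $\beta$ of $Q$ is active at $\sigma$, and $\ell(\beta)<e$. Since $\sigma$ is active at the holder of $x$, so is $\beta$. No block is pending at that holder, so (2) for the holder proves the claim.

All markers on $x$ in $J$ belong to $K(x)$. So the claim supplies every certificate needed to form $J^*$. After the action, the old blocks are pending or covered as before, except that $Q_t$ is now covered by $J$. The $\alpha$-recent blocks in $J^*$ are covered by $J^*$. By $(*)$, this proves (2).

For (1), it is clear that $x$ is never put into its own records. In Case 3, the blocks $Q_i$ are disjoint, and the base of $Q_i$ has fewer than $|Q_i|$ elements. Hence
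\[
\sum_{i<r}|Q_i|\le|C|\le|F|+\sum_{i<r}(|Q_i|-1).
\]
It follows that $r\le|F|\le N$ and $|C|\le N^2$. In Case 2, a certificate for $Q$ has at most $|Q|$ elements. So $|J^*|\le|J|+\sum|Q|$, where the sum is over the $\alpha$-recent blocks on $x$ contained in $J^*$. These are disjoint subsets of $J^*$, so at most $|J|\le N$ elements of $J^*$ are not markers on $x$. Case 2 is applied to the record at most $N$ times, which gives the bound $2N^2$. Finally, there are $2N^2+1$ choices of $k$, and no ball is under two of the corresponding nodes.
\end{proof}

\begin{lemma}\label{lem:keep}
Suppose that $x$ is dispatched from $\alpha$ to $\sigma$. From then on, until $x$ is dumped or is dispatched again from a node $\subseteq\alpha$, every element of $K_\alpha(x)$ is available at $\alpha$, and every other ball touched by $K_\alpha(x)$ is dumped or senior to $\sigma$.
\end{lemma}

\begin{proof}
We first check availability at the time of the dispatch. For $F$ and $J$ it is part of the case hypothesis. For numbers taken from earlier records at nodes $\supseteq\alpha$, it holds by induction.

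Consider then the base of an $\alpha$-recent block $Q$ in Case 3, created by translating $\ang{z,G}$ into $\ang{z,H}$. The odd elements of $G$ lie in $H$, so they have not been killed. Suppose that a ball $x_0\in G$ sits at a stop position $\pi\subseteq\alpha$. By $(*)$, $Q$ was created after $x$ sat down at $\alpha\tie\ow$. By Lemma~\ref{lem:move}(3), $x_0$ has been at $\pi$ ever since. So the block on $x_0$ in $H$ consists of free markers, and (E3) has killed them by this point of the present stage. This is impossible, as $Q$ is live.

Now let $x'\ne x$ be a ball touched by $K_\alpha(x)$ that is still undumped after $\sigma$ is entered. It is not under $\sigma$. This follows from the choice of $k$ if $\sigma$ is a $\Delta$-node, and no ball is under a vacant stop position. So $x'$ is senior to $\sigma$. During the period in question the construction does not pass to the left of $\sigma$, so $x'$ keeps its position and its records.

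It remains to see that no marker $d\in K_\alpha(x)$ is killed. Markers on dumped balls are never killed, and if $d$ is on $x$, then it is not free. If $d$ is on $x'$ as above, it could only be killed by (E2) or (E3), on entering an initial segment $\tau$ of the position of $x'$. Since $\tau$ is not to the left of $\sigma$, we have $\tau\subseteq\alpha$. But $\tau$ was entered at the stage of the dispatch, when $x'$ had the same position and records. So $d$ would have been killed before the dispatch, a contradiction.
\end{proof}

\begin{lemma}[True path]\label{lem:true}
There is an infinite path $f$ such that, for each $\sigma\subset f$, the construction acts at $\sigma$ infinitely often and passes to the left of $\sigma$ finitely often. If $\sigma\subset f$ ends in $\os$ or $\ow$, then one ball sits at $\sigma$ from some stage on.
\end{lemma}

\begin{proof}
Given $\alpha\subset f$, let $\sigma$ be its leftmost child that is entered infinitely often. A stage can end at $\sigma$ for two reasons. The first is that a ball sits down there. This happens at most once after the construction last passes to the left of $\sigma$. The second is that the travelling ball is less than $|\alpha|$. This happens finitely often, by Lemma~\ref{lem:move}(2). Both claims follow.
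\end{proof}

Let $D$ be the set of odd numbers that are never killed. Let $A$ consist of all balls except those that sit, from some stage on, at a stop position on $f$. Put $E=A\cup D$.

The set $D$ is $\Pi^0_1$. Each ball is eventually dumped or reaches a final position, and a final position is on $f$ or to the left of $f$. Hence $x\notin A$ exactly when, for infinitely many $s$, the ball $x$ sits at a stop position $\subseteq f_s$ at the end of stage $s$. Thus $E$ is $\Sigma^0_2$.

Each element of $E$ is eventually available at any given $\alpha\subset f$. Conversely, Lemma~\ref{lem:keep} gives:
\begin{itemize}
\item[$(**)$] If $x$ is never dumped, and its last dispatch from a node $\subseteq\alpha$ is from $\alpha$ to a node on $f$, then $K_\alpha(x)\subseteq E$.
\end{itemize}

\begin{lemma}\label{lem:R}
Every $R$-requirement is satisfied.
\end{lemma}

\begin{proof}
Given $k$, choose $\alpha\subset f$ of level $k$ whose outcome $o$ on $f$ is $\os$ or $\ow$. Let $x$ be the final occupant of $\alpha\tie o$. If $o=\ow$, then $x\in A$. Also $x\notin\Psi_k(D)$, since otherwise Case 4 would apply at $\alpha$ only finitely often. If $o=\os$, then $x\notin A$. By $(**)$, the set $F$ used in Case 3 is contained in $D$, so $x\in\Psi_k(D)$.
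\end{proof}

\begin{lemma}\label{lem:S}
Every $S$-requirement is satisfied.
\end{lemma}

\begin{proof}
Given $e$, let $\beta\subset f$ be the node of level $e$ that is active at all its extensions on $f$. Fix a stage $s_0$ at which we act at $\beta$, and after which the construction never passes to the left of $\beta$.

\emph{Case I: $\beta$ is a $\Gamma$-node.} Let $\Gamma$ consist of the axioms put into $\Gamma_\beta$ after stage $s_0$. We show that $Z_e=\Gamma(D)$.

Suppose that $\ang{z,G}\in\Psi_e$ and $G\subseteq E$. Choose $s>s_0$ with $\beta\subseteq f_s$ and $\ang{z,G}\in\Psi_{e,s}$, so large that each ball in $G$ has been dumped or has reached its final position. We may also assume that no initial segment of these positions is entered after stage $s$, unless it lies on $f$. Consider the blocks made when $\beta$ translates this axiom at stage $s$. Their balls are not dispatched again. Rule (E2) does not kill their markers, since $\beta$ remains active along $f$. Nor does (E3), since the balls are in $A$. So $z\in\Gamma(D)$.

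Conversely, let $\ang{z,H}\in\Gamma$ be a translation of $\ang{z,G}$, with $H\subseteq D$. If $G\subseteq E$, then $z\in Z_e$. Otherwise some ball $x\in G$ has its final position at a stop position $\pi\subset f$. Let $Q$ be the block on $x$ in $H$. It is always live, so (E3) shows that $Q\subseteq K(x)$ in the end. If $\pi\subseteq\beta$, then $x$ has sat at $\pi$ since stage $s_0$, and the markers of $Q$ would be free. So $x$ is under $\beta$, and $\beta$ is active at its holder. No block is pending at that holder, so $K(x)$ covers $Q$ by Lemma~\ref{lem:cover}(2). By $(**)$ we have $K(x)\subseteq E$, and therefore $z\in Z_e$.

\emph{Case II: $\beta=\alpha\tie(t,e,k)$.} Define an $s$-operator $\Delta$ as follows. When a ball $x$ is dumped, enumerate $\ang{x,\emptyset}$. When a ball $x$ is dispatched to $\beta$ after stage $s_0$, enumerate $\ang{x,\set z}$, where $z$ is the target of its block $Q_t$ at $\alpha$.

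Dumped balls are in both $A$ and $\Delta(Z_e)$. A ball that is never dumped ends up under $\beta$ or senior to $\beta$, so all but finitely many such balls are dispatched to $\beta$ after stage $s_0$. Let $x$ be one of these. Its record at $\alpha$ never changes again.

If $x\in A$, then $z\in Z_e$, because the base of $Q_t$ is contained in $K_\alpha(x)\subseteq E$. Suppose that $x\notin A$, but that $\ang{z,J}\in\Psi_e$ with $J\subseteq E$. Then $x$ finally sits at a stop position on $f$, and $\beta$ is active at its holder. The set $J$ does not contain $x$, and by (E3) it contains no free marker on $x$. So $x$ can advance at $\alpha$ at all sufficiently late stages. Case 2 then chooses a ball with counter at least $t$ and dispatches it to the left of $\beta$, a contradiction.

Thus $\Delta(Z_e)$ differs finitely from $A$, and $A\le_sZ_e$.
\end{proof}

This proves Theorem~\ref{thm:main} in case (a).

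\subsection{Making the sets $\omega$-c.e.}\label{ssec:b}

For case (b), a ball stays out of $A$ for as long as it sits at any stop position. To keep the operators $\Gamma_\beta$ correct, we take the pending blocks out of $D$ temporarily.

Call a marker \emph{suspended} while it belongs to a pending block of an undumped ball. Call a number \emph{present} if it is odd and neither killed nor suspended, or if it is a ball not sitting at a stop position. We make four changes to the construction.
\begin{enumerate}
\item[(M1)] ``Available at $\alpha$'' now means ``present''.
\item[(M2)] An axiom $\ang{z,G}$ is translated only if all elements of $G$ are present.
\item[(M3)] In Case 3, the blocks are listed in order of creation.
\item[(M4)] In Case 2, $\sigma$ need not be active at the holder of $x$, and the certificates used to form $J^*$ are taken from the present part of $K(x)$.
\end{enumerate}
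Lemmas~\ref{lem:move} and~\ref{lem:true}, statement $(*)$, and the count in Lemma~\ref{lem:cover}(1) are unaffected.

Let $E$ be the set of numbers that are present from some time on. A block is put on a list at most once, so the status of an odd number changes at most three times: it may be suspended, released, and killed. With Lemma~\ref{lem:move}(2), this shows that $E$ and its odd part $D$ are $\omega$-c.e. The next lemma replaces Lemmas~\ref{lem:cover}(2) and~\ref{lem:keep}.

\begin{lemma}\label{lem:b}
The certificates required in Case 2 exist. If $x$ is dispatched from $\alpha$ to $\sigma$, then the following hold until $x$ is dumped or is dispatched again from a node $\subseteq\alpha$.
\begin{enumerate}
\item Every element of $K_\alpha(x)$ is present, unless it is a suspended marker on $x$. None is killed, and none ceases to be present.
\item Every live block on $x$ that is contained in $K_{\le\alpha}(x)$, and whose owner is $\subseteq\alpha$, is pending at a node $\subseteq\alpha$ or is covered by the present part of $K_{\le\alpha}(x)$.
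\end{enumerate}
\end{lemma}

\begin{proof}
We again use induction along the construction.

(1) No element of $K_\alpha(x)$ has been killed at the time of the dispatch. As in Lemma~\ref{lem:keep}, once $\sigma$ is entered, every other touched ball is dumped or senior to $\sigma$; the senior ones do not move; and no element of $K_\alpha(x)$ is killed. Blocks later listed for $x$ at longer nodes are disjoint from $K_\alpha(x)$. So nothing in $K_\alpha(x)$ ceases to be present after $\sigma$ is entered.

The elements of $F$ and $J^*$ are present when chosen. It remains to consider an element $u$ of the base of an $\alpha$-recent block $Q$ in Case 3. By (M2), $u$ was present when $Q$ was created, and it has not been killed since. If $u$ is a marker on $x$, it is therefore present or suspended. Suppose that $u$ is another ball $x'$, or a marker on one. If $x'$ is dumped once $\sigma$ is entered, then $u$ is present. Otherwise $x'$ is senior to $\alpha\tie\ow$. By $(*)$ and Lemma~\ref{lem:move}(3), it has not moved since $Q$ was created, so $u$ is still present.

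(2) Let $Q$ be such a block, with owner $\beta\subseteq\alpha$. Suppose first that $Q$ was contained in $K_{\le\alpha}(x)$ before the action. In Case 3, the argument of Lemma~\ref{lem:cover} shows that $\beta\subseteq\alpha_0$, where $\alpha_0$ is the node of the previous dispatch, and we apply the induction hypothesis at $\alpha_0$. In Case 2 we apply it at $\alpha$, noting that the one block that stops being pending there is covered by $J$.

Otherwise, $Q$ was disjoint from $K_{\le\alpha}(x)$, by $(*)$. At the stage at which one of its markers was first recorded, that marker survived (E2) at all nodes $\subseteq\alpha$ while it was free. Hence $\beta$ is active at $\alpha$, and $Q$ is $\alpha$-recent. In Case 3 it becomes pending. In Case 2, any $\alpha$-recent block met in forming $J^*$ lies in $K(x)$ and consists of present markers, so it is not pending. The induction hypothesis at the holder of $x$ supplies a present certificate for it in $K(x)$, and $J^*$ includes such a certificate.
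\end{proof}

We now check the requirements, in the notation of Lemmas~\ref{lem:R} and~\ref{lem:S}.

For $R_k$, the outcome $\ow$ is treated as before. Under the outcome $\os$, no block is pending at $\alpha$. The set $F$ was present when recorded, so it meets no block pending at a shorter node. Hence $F\subseteq D$ by Lemma~\ref{lem:b}(1).

In Case I for $S_e$, the proof that $Z_e\subseteq\Gamma(D)$ is as before, with $s$ so large that all of $G$ is present. The new blocks are never suspended, since their balls are not dispatched again. Conversely, suppose that $H\subseteq D$ and that a ball $x\in G$ finally sits at a stop position. By (M2), it arrived there after the translation, and so after stage $s_0$. It was therefore under $\beta$ at the translation, and it remains under $\beta$. Its block $Q\subseteq H$ survived its last dispatch, so $Q\subseteq K(x)$. Since $Q\subseteq D$, the block is not pending in the end. By Lemma~\ref{lem:b}, $Q$ has a certificate contained in $E$, so $z\in Z_e$.

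In Case II, use the same $\Delta$. The base of $Q_t$ meets no block pending at $\alpha$, by (M3), and none pending at a shorter node, by (M2). It meets none pending at a longer node, since those are disjoint from $K_\alpha(x)$. So the base is contained in $E$, and $x\in A$ implies $z\in Z_e$. If $x\notin A$, then $x$ finally sits at a stop position under $\beta$, and by (M2) all its free markers have been killed. If $z$ were in $Z_e$, then by (M4) $x$ could advance at $\alpha$ at all late stages, which is impossible as before.

This completes the proof of Theorem~\ref{thm:main}.\qed

\section{Density at a $\Pi^0_1$ endpoint}\label{sec:dense}

Downey, LaForte and Nies \cite{DLN} proved that the c.e.\ $Q$-degrees, or equivalently the $\Pi^0_1$ $s$-degrees, are dense. Omanadze and Sorbi \cite{OS} proved that the $\Sigma^0_2$ $s$-degrees are upwards dense, that is, that the complement of the halting set is not a minimal cover; see also \cite{CNSY}. We show that the same is true of every $\Pi^0_1$ set, and that $E$ cannot be $\Delta^0_2$ in Theorem~\ref{thm:main}(a).

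\begin{theorem}\label{thm:dense}
Let $D<_sE$. There is a set strictly between $D$ and $E$ in the $s$-degrees in each of the following cases:
\begin{enumerate}
\item $E$ is $\Pi^0_1$;
\item $D$ is $\Pi^0_1$ and $E$ is $\Delta^0_2$.
\end{enumerate}
\end{theorem}

As is usual in density proofs, we build $Z\le_sE$ to meet
\[
P_j:\ Z\ne\Phi_j(D),\qquad\qquad N_i:\ E\ne\Phi_i(Z\oplus D).
\]
Then $D<_sZ\oplus D<_sE$.

\subsection{The upper endpoint is $\Pi^0_1$}

Fix a decreasing computable approximation $\set{E_s}$ to $E$, and an element $e_0\in E$. Replacing $D$ by $D\oplus\omega$, we may assume that $D\ne\emptyset$. Any $s$-reduction to a nonempty set can be rewritten without axioms of the form $\ang{x,\emptyset}$. So in this subsection we discard all such axioms, and write $x\leftarrow u$ for $\ang{x,\set u}$. Fix an operator reducing $D$ to $E$, and say that $c$ \emph{supports} $d$ if it contains $d\leftarrow c$. Thus $d\in D$ exactly when some element of $E$ supports $d$.

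We use one device repeatedly. Suppose that items are enumerated in a list, each with a number as its \emph{key}. An item is \emph{selected} once the keys of all earlier items have left $E$. The set of selected items is c.e., uniformly in the list. If some key is in $E$, then exactly one selected item has its key in $E$. We call it the \emph{winner} of the list.

\subsubsection*{The construction}
For all $j$, $v\le j+1$ and $y$, we enumerate a tree $T(j,v,y)$ whose vertices have depth at most $y$. The vertices of all these trees are coded by distinct numbers and are called \emph{locations}. The union over $y$ of the trees $T(j,v,y)$ is the \emph{column} $(j,v)$.

Each location $\rho$ has a key $c(\rho)$, and the root of $T(j,v,y)$ has key $y$. For $\rho\in T(j,v,y)$ of depth less than $y$, list the pairs $(d,c)$ such that $\rho\leftarrow d$ is in $\Phi_j$ and $c$ supports $d$. The key of the pair is $c$. Each pair that is selected at a stage $s$ with $c(\rho)\in E_s$ gives $\rho$ a child $\tau$, with $d(\tau)=d$ and $c(\tau)=c$.

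A location has at most one child with key in $E$, and it has one if $c(\rho)\in E$ and $\rho\in\Phi_j(D)$. Call $\rho$ \emph{spent} if its key and the keys of all its children are outside $E$. This is a c.e.\ property, since no child is added after $c(\rho)$ leaves $E$.

Each column has a \emph{conflict list}. It consists of the locations $\tau$ of the column whose parent has its key outside $E$, and the key of the item $\tau$ is $c(\tau)$.

Each $N_i$ also has a list. It consists of the triples $(x,\rho,c)$, with key $c$, such that $x\notin E$, the axiom $x\leftarrow2\rho$ is in $\Phi_i$, and, for the tree $T(j,v,y)$ containing $\rho$, one of the following holds:
\begin{enumerate}
\item[(i)] $i\le j$ and $c=e_0$;
\item[(ii)] $j<i\le y$ and $\rho$ is spent, and either $\rho$ is a root and $c=e_0$, or $\rho$ is not a root and $c$ supports $d(\rho)$.
\end{enumerate}

Let $Z$ be the image of $E$ under the $s$-operator with the following axioms:
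\begin{itemize}
\item $\rho\leftarrow c(\rho)$, for every location $\rho$;
\item $\rho\leftarrow c(\tau)$, whenever $\tau$ is selected on the conflict list of the column of $\rho$, and $\rho$ is not the parent of $\tau$;
\item $\rho\leftarrow c$, whenever $(x,\rho,c)$ is selected on the list of some $N_i$.
\end{itemize}

\subsubsection*{Verification}
Call a column \emph{calm} if its conflict list has no winner. Say that $N_i$ \emph{raises} $\rho$ if its list has a winner of the form $(x,\rho,c)$. Each $N_i$ raises at most one location.

A column that is not calm has all but at most one of its locations in $Z$. In a calm column, a location is in $Z$ exactly when its key is in $E$ or it is raised. Also, in a calm column,
\begin{equation}\label{eq:calm}
\text{if a location has its key in $E$, then so do all its ancestors.}
\end{equation}

\begin{lemma}
Every $P_j$ is satisfied.
\end{lemma}

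\begin{proof}
Suppose that $Z=\Phi_j(D)$. Of the $j+2$ columns $(j,v)$, choose one in which no location is raised by any of $N_0,\dots,N_j$.

Suppose that its conflict list has a winner $\tau$, with parent $\rho$. Then $d(\tau)\in D$, so $\rho\in\Phi_j(D)$. But $c(\rho)\notin E$, and $\rho$ is not raised, since it is not spent. So $\rho\notin Z$, a contradiction. Hence the column is calm.

We claim that $y\in E$ exactly when some location of depth $y$ in $T(j,v,y)$ belongs to $\Phi_j(D)$. This gives $E\le_sD$, a contradiction.

Every location in this column with key in $E$ lies in $Z=\Phi_j(D)$, and so has a child with key in $E$, unless it has maximal depth. This proves one direction. Conversely, let a location of depth $y$ be in $Z$. If $\tau\in Z$ is not a root, then it is in $Z$ through its own key or through (ii). In either case an element of $E$ supports $d(\tau)$, so the parent of $\tau$ is in $\Phi_j(D)=Z$. Hence all $y+1$ locations on the branch are in $Z$. Only the $N_i$ with $j<i\le y$ can raise them, so one of them is not raised. Its key is in $E$, and \eqref{eq:calm} gives $y\in E$.
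\end{proof}

\begin{lemma}
Every $N_i$ is satisfied.
\end{lemma}

\begin{proof}
Suppose that $E=\Phi_i(Z\oplus D)$. Then the list of $N_i$ has no winner, since a winner $(x,\rho,c)$ would give $x\in\Phi_i(Z\oplus D)\smallsetminus E$. Let $W$ be the union of $Z$ with the following two sets:
\begin{itemize}
\item all locations in the columns $(j,v)$ with $j\ge i$;
\item all locations $\rho\in T(j,v,y)$, with $j<i\le y$ and $(j,v)$ calm, such that $\rho$ is a root or $d(\rho)\in D$.
\end{itemize}

We first show that $W\le_sD$. The part of $W$ in the columns with $j\ge i$ is c.e., and there are only finitely many other columns. In a column that is not calm, $W$ is c.e. Now let $(j,v)$ be calm, with $j<i$. Each tree $T(j,v,y)$ has finite intersection with $Z$: by \eqref{eq:calm} its locations with key in $E$ form a chain, and only finitely many locations in it are raised. This handles the trees with $y<i$. In the trees with $y\ge i$, every member of $Z$ belongs to the second set above, apart from the finitely many raised by $N_0,\dots,N_j$. That set is $s$-reducible to $D$, so $W\le_sD$.

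Next, suppose that $x\notin E$ and $x\in\Phi_i(W\oplus D)$. Then $\Phi_i$ contains $x\leftarrow2\rho$ for some $\rho\in W\smallsetminus Z$. If $\rho$ is in the first set, then $(x,\rho,e_0)$ is on the list of $N_i$. If it is in the second, then $c(\rho)\notin E$, so $\rho$ is spent by \eqref{eq:calm}. Hence some $(x,\rho,c)$ with $c\in E$ is on the list. In both cases the list has a winner, which is impossible.

So $E=\Phi_i(W\oplus D)$, and $E\le_sD$, a contradiction.
\end{proof}

This proves Theorem~\ref{thm:dense}(1).

\subsection{The lower endpoint is $\Pi^0_1$}

The first lemma disposes of the requirements $N_i$ in a general setting.

\begin{lemma}\label{lem:glue}
Let $D<_sE$, with $E$ a $\Sigma^0_2$ set. Suppose that there are sets $C_j$, uniformly $s$-reducible to $E$, such that $C_j\le_sD$ and $C_j\ne\Phi_j(D)$ for every $j$. Then some set lies strictly between $D$ and $E$ in the $s$-degrees.
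\end{lemma}

\begin{proof}
Given an index $r$, put $Y_i=\Phi_i(\Phi_r(E)\oplus D)$. The sets $E$ and $Y_i$ are $s$-reducible to $E$ uniformly in $r$ and $i$. So they have uniformly computable approximations $\set{X_s}$, with $m\in X$ exactly when $m\in X_s$ for almost all $s$.

For such a set $X$, a \emph{guess about $X(m)$} is a value $w\in\omega\cup\set\infty$. It is \emph{correct} if $w$ is the least $t$ such that $m\in X_s$ for all $s\ge t$, or if $w=\infty$ and there is no such $t$. A finite $w$ asserts that $m\in X$, and its incorrectness is a c.e.\ condition. The value $\infty$ asserts that $m\notin X$, and it is incorrect exactly when $m\in X$.

A \emph{scenario of length $i$} gives, for each $h\le i$, a number $m_h$ and guesses about $E(m)$ and $Y_h(m)$ for all $m\le m_h$. These guesses must assert that $m_h$ is the least point at which $E$ and $Y_h$ differ. A scenario is correct if all its guesses are. There is at most one correct scenario of length $i$, and there is one exactly when $E\ne Y_h$ for all $h\le i$. Identify the scenarios effectively with the natural numbers. The set $I$ of incorrect scenarios is $s$-reducible to $E$, uniformly in $r$.

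For a scenario $g$ of length $i$, compute $j(g)$ such that $\Phi_{j(g)}(X)=\set{u:\ang{g,u}\in\Phi_i(X)}$ for all $X$. Put
\[
Z=\set{\ang{g,u}: g\in I\text{ or }u\in C_{j(g)}}.
\]
An $s$-operator that produces $Z$ from $E$ can be computed from $r$. By the Recursion Theorem, we may choose $r$ so that $Z=\Phi_r(E)$.

If $E=Y_i$ for some $i$, then only finitely many scenarios are correct. Hence $Z\le_sD$, and so $E\le_sD$, a contradiction. Thus every $N_i$ holds. Consequently, for each $i$ there is a correct scenario $g$ of length $i$. The $g$th column of $Z$ is $C_{j(g)}$, which differs from $\Phi_{j(g)}(D)$. So $P_i$ holds.
\end{proof}

\begin{lemma}\label{lem:C}
Let $D$ be $\Pi^0_1$, let $E$ be $\Delta^0_2$, and suppose that $E\nleq_sD$. From $j$ one can compute an $s$-operator $\Theta$ such that $C=\Theta(E)$ is c.e.\ and $C\ne\Phi_j(D)$.
\end{lemma}

\begin{proof}
Fix a decreasing computable approximation $\set{D_s}$ and a convergent computable approximation $\set{E_s}$. At any time, a number $y$ may have a \emph{follower} $u$ and a \emph{use} $F$. We also enumerate an $s$-operator $\Gamma$. At stage $s$, perform the following steps for each $y<s$, in increasing order.
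\begin{enumerate}
\item If $y$ has a use $F\nsubseteq D_s$, cancel the use.
\item If $y\notin E_s$ and $y$ has a follower $u$ but no use, put $\ang{u,\emptyset}$ into $\Theta$ and cancel the follower.
\item Suppose that $y\in E_s$, that $y$ has no follower, and that no $y'<y$ with $y'\notin E_s$ has a use. Give $y$ a new follower $u$, and put $\ang{u,\set y}$ into $\Theta$.
\item Suppose that $y\in E_s$ has a follower $u$ but no use, and that some $\ang{u,F}\in\Phi_{j,s}$ has $F\subseteq D_s$. Make the least such $F$ the use of $y$, and put $\ang{y,F}$ into $\Gamma$.
\end{enumerate}
Since $E_s(y)$ converges, each $y$ has only finitely many followers.

Suppose that some $y\notin E$ has a permanent use. Then its last follower is in $\Phi_j(D)\smallsetminus C$. From some stage on, no number above $y$ receives a follower, so $C$ is finite.

Suppose instead that there is no such $y$. Then each $y\notin E$ eventually has neither a use nor a follower. Hence $C$ is the set of all followers ever appointed, which is c.e. A use contained in $D$ is never cancelled, so $\Gamma(D)\subseteq E$. Each $y\in E$ eventually has a permanent follower, which lies in $C$. If $C=\Phi_j(D)$, then $y$ also obtains a permanent use, and so $y\in\Gamma(D)$. This would give $E\le_sD$. Therefore $C\ne\Phi_j(D)$.
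\end{proof}

Lemmas~\ref{lem:glue} and~\ref{lem:C} prove Theorem~\ref{thm:dense}(2).

\begin{corollary}
If $D$ and $E$ are $\Delta^0_2$ and $E$ is a minimal cover of $D$ in the $s$-degrees, then neither set has $\Pi^0_1$ $s$-degree. In particular, \cite[Question~4.1]{KNS} has a negative answer.
\end{corollary}

Taking complements in Corollary~\ref{cor:main} and Theorem~\ref{thm:dense} gives the following.

\begin{corollary}
Some c.e.\ $Q$-degree has a $\Pi^0_2$ minimal cover. No c.e.\ $Q$-degree has a $\Delta^0_2$ minimal cover, and no c.e.\ $Q$-degree is a minimal cover.
\end{corollary}

\section{The two sets always lie in the same $e$-degree}\label{sec:same}

Kent, Ng and Sorbi modify their construction so that its two sets are $e$-equivalent. In fact this cannot be avoided, whatever the complexity of the sets. The proof uses a variant of Gutteridge's operator \cite{Gutteridge}. For earlier work on the $s$-degrees inside an $e$-degree, see \cite{Kent}.

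\begin{theorem}
If $E$ is a minimal cover of $D$ in the $s$-degrees, then $D\equiv_eE$.
\end{theorem}

\begin{proof}
Let $L_y=\set{\ang{y,k}:k\le(y+1)^2}$. Enumerate a set $W$ as follows. For each pair $(i,x)$, wait for an axiom $\ang{x,\set{2u}}\in\Phi_i$ with $u\in L_y$ for some $y\ge\max(i,x)$, and put the first such $u$ into $W$. Let
\[
G=W\cup\bigcup_{y\in E}L_y.
\]
Then $G\le_sE$. At most $(y+1)^2$ pairs contribute to $W\cap L_y$, so $L_y\nsubseteq W$. Hence $y\in E$ exactly when $L_y\subseteq G$, and so $E\le_eG$.

Suppose that $E=\Phi_i(G\oplus D)$. Put $B=\Phi_i(W\oplus D)\cup(E\cap[0,i))$, so that $B\subseteq E$ and $B\le_sD$. Write $y\to x$ if $\ang{x,\set{2u}}\in\Phi_i$ for some $u\in L_y$. This relation is c.e., and $E$ is closed under it.

If $x\in E\smallsetminus B$, then $x\ge i$, and $y\to x$ for some $y\in E$. We must have $y<x$, since otherwise the action for $(i,x)$ would have put $x$ into $B$. By induction, $E$ is the set of numbers reachable from $B$ by finitely many steps of $\to$. Therefore $E\le_sB\le_sD$, a contradiction.

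So $D\le_sG\oplus D<_sE$. By minimality $G\le_sD$, and hence $E\le_eD$.
\end{proof}

In particular, both pairs of Theorem~\ref{thm:main} satisfy $D\equiv_eE$.

\section{Questions}

For the $s$-degrees, \cite{KNS} and the results above determine which of the classes $\Pi^0_1$, co-$2$-c.e., $\Delta^0_2$ and $\Sigma^0_2$ can supply the two endpoints of an empty interval. For the $be$-degrees we have no counterpart of Theorem~\ref{thm:dense}. Moreover, in Theorem~\ref{thm:main}(b) a ball may leave and re-enter $A$ once for each block on its lists, so the number of changes has no constant bound.

\begin{question}
Are the $\Pi^0_1$ $be$-degrees dense? Is there an empty interval of $be$-degrees whose endpoints are $n$-c.e.\ for some finite $n$?
\end{question}

Theorem~\ref{thm:main}(2) says that each $s$-degree below $E$ is below $D$ or above $A$. It does not say that the degrees of the second kind are above $D$.

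\begin{question}
Are there $\Sigma^0_2$ sets $D<_sE$ such that every $Z<_sE$ satisfies $Z\le_sD$?
\end{question}

\end{document}
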